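\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}

\title{Exact invariant measures for nonlinear SDDEs\\ and a Kolmogorov criterion with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invariant measure of a nonlinear stochastic delay differential equation (SDDE) is normally accessible only through approximation. We compute it exactly, on the whole segment space, for an infinite-dimensional family of equations which includes superlinear drifts, superlinear diffusions, bistability and delay-induced instability. The answer is a Feynman--Kac measure weighted by a function of the two end points of the segment, and the equation is stable in distribution if and only if this measure has finite mass. We also prove a converse. A smooth elliptic SDDE with an invariant probability measure belongs to the family if and only if that measure is a Markov field, and if and only if the time reversal of the stationary solution again solves an SDDE. As a consequence, Kolmogorov's reversibility criterion for diffusions is extended to equations with delay. We close with explicit examples.

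\medskip\noindent\textbf{Keywords:} stochastic delay differential equations, invariant measure, stability in distribution, Markov field, time reversal, intertwining
\end{abstract}

\section{Introduction}

Feedback in biological, physical and engineered systems often acts after a time lag and in the presence of noise. When the noise does not vanish at an equilibrium, the long-time behaviour of such a system is described by a probability distribution. Consider the SDDE
\begin{equation}\label{sdde}
\dd x(t)=f(x(t),x(t-\tau))\,\dd t+g(x(t),x(t-\tau))\,\dd W(t),\qquad t>0,
\end{equation}
where $\tau>0$, $f:\RR^d\times\RR^d\to\RR^d$, $g:\RR^d\times\RR^d\to\RR^{d\times m}$, and $W$ is an $m$-dimensional Brownian motion. The distribution in question is the invariant measure $\pi$ of the segment process $x_t(\theta)=x(t+\theta)$, $\theta\in[-\tau,0]$. Its existence and uniqueness have been studied extensively (see, e.g., \cite{BS,HMS}). Much less is known about what it is.

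Without delay there is a classical answer. Kolmogorov \cite{Kol} identified the reversible diffusions through a gradient condition on the drift, and for them the invariant density is explicit. With delay, K\"uchler and Mensch \cite{KM} computed the Gaussian stationary solution of the scalar linear equation, which also settles equations that a change of variable makes linear \cite{FB}. For nonlinear equations the Fokker--Planck equation \cite{GLL} is only the first member of an infinite hierarchy, and Loos and Klapp \cite{LK} record that exact results were confined to linear systems; see also \cite{AH}. The nonlinear equilibrium processes of \cite{HRLK} require a coloured noise tuned to the feedback, so they are not of the form \eqref{sdde}.

Li, Mao and Song \cite{LMS} took the lack of a theoretical formula for the distribution as their reason to approximate $\pi$ numerically. Under Khasminskii-type and monotonicity conditions they proved that the invariant measures of a truncated Euler--Maruyama scheme converge to $\pi$, even for superlinear $g$. Later work gives rates for related schemes under similar dissipativity conditions \cite{CDHS,LSHLM}.

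Our aim is to obtain $\pi$ exactly and to find the counterpart of Kolmogorov's theorem for \eqref{sdde}. Here is the simplest case of the result. For any smooth potential $V$ with Hessian bounded below, the equation
\[
\dd x(t)=-\nabla V\big(x(t)+x(t-\tau)\big)\,\dd t+\dd W(t)
\]
is stable in distribution if and only if $e^{-V}$ is integrable. Its stationary law is then that of $\frac12(Y+W(\tau))$, where $Y$ is independent of $W$ and has density proportional to $e^{-V}$.

There are three difficulties.
\begin{itemize}
\item No closed equation is available for the finite-dimensional marginals of $\pi$. A candidate must be checked on path space, where the segment gains a piece at one end while losing a piece at the other.
\item We impose no growth, Lyapunov or monotonicity condition. The candidate may therefore have infinite mass, and auxiliary diffusions may explode.
\item In the converse, the Markov field property gives only measurable densities, with no integrability. Smooth coefficients have to be recovered from them.
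\end{itemize}

For the first two we regard the two ends of the segment as one diffusion in $\RR^{2d}$ and reverse it in time. This works when the drift is the logarithmic gradient of a positive kernel commuting with an elliptic operator. The algebraic mechanism is known for diffusions without delay. The drift and the hyperbolic equation in \eqref{H3} below are those used by Budway, Pal and Shkolnikov \cite{BPS} to intertwine two diffusions, following Rogers and Pitman \cite{RP} and Diaconis and Fill \cite{DF}. The Brownian Burke theorems of O'Connell and Yor \cite{OY} are of the same kind. Our step is to intertwine a process with its own past. For the converse we resample the middle one of three consecutive segments and use a rigidity lemma for additive functionals with measurable coefficients. The first half of that lemma is in the spirit of \cite{Fitz}. An analogous classification question for probabilistic cellular automata is studied in \cite{CM}.

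Section \ref{pre} fixes notation and recalls the facts we use. Section \ref{main} states the main results, and Section \ref{proofs} proves them. Section \ref{ex} contains examples and Section \ref{sum} a summary.

\section{Preliminaries}\label{pre}

Let $C=C([-\tau,0];\RR^d)$. A path on a compact interval is identified with its translates in time, and $\check z$ denotes the time reversal of a path $z$. Smooth means $C^\infty$. Put $a=gg^{T}$, $|\eta|_a^2=\eta\cdot a\eta$ and $(\dv a)_i=\sum_j\partial_ja_{ij}$. We write $P_t(\xi,\cdot)$ for the law of $x_t$ when $x_0=\xi$. We make the following hypotheses.

\medskip
\noindent\textbf{(H1)} The functions $f$ and $g$ are smooth, and $a(x,y)$ is positive definite for all $x,y$.

\smallskip
\noindent\textbf{(H2)} For every initial segment $\xi\in C$ the solution of \eqref{sdde} does not explode.
\medskip

If $\pi$ is an invariant probability measure, the \emph{stationary solution} is the stationary process $(x(t))_{t\in\RR}$ which solves \eqref{sdde} and whose segments have law $\pi$. A probability measure on $C$ is a \emph{Markov field}, or reciprocal process \cite{LRZ}, if for all $-\tau\le s<t\le0$ the restrictions of $\xi$ to $[s,t]$ and to $[-\tau,0]\setminus(s,t)$ are conditionally independent given $(\xi(s),\xi(t))$.

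By an \emph{elliptic operator} on $\RR^n$ we mean
\[
L=\tfrac12\sum_{i,j}a_{ij}(x)\partial_i\partial_j+b(x)\cdot\nabla+c(x),
\]
with smooth coefficients and a pointwise positive definite matrix $a$. Its formal adjoint for Lebesgue measure is $L^*$, whose first-order coefficient is $\dv a-b$. Let $z$ be the diffusion generated by $L-c$, and define
\[
Q^L_{t,y}(B)=\E_y\Big[e^{\int_0^tc(z(s))\dd s};\ z\text{ does not explode by time }t,\ z|_{[0,t]}\in B\Big],
\qquad Q^L_t=\int Q^L_{t,y}\,\dd y .
\]
These Feynman--Kac measures are finite on bounded sets of paths. Disintegrating over the final point, write $Q^L_{t,y}=\int Q^L_{t,y,x}\,\dd x$. The mass $p^L_t(y,x)\in(0,\infty]$ of $Q^L_{t,y,x}$ is the minimal heat kernel of $L$.

\begin{lemma}\label{FK}
Let $L$ be an elliptic operator.
\begin{enumerate}
\item[(a)] Cutting a path at time $s$ turns $Q^L_{s+t,y}$ into $Q^L_{s,y}(\dd z)\,Q^L_{t,z(s)}(\dd z')$.
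\item[(b)] The time reversal of $Q^L_t$ is $Q^{L^*}_t$.
\item[(c)] If $k>0$ is smooth, then $Q^{k^{-1}\circ L\circ k}_t(\dd z)=\frac{k(z(t))}{k(z(0))}\,Q^L_t(\dd z)$.
\item[(d)] If $A,V$ are smooth and $L'=L+aA\cdot\nabla+\frac12|A|_a^2+V$, then $Q^{L'}_{t,y}$ has density
$\exp\big(\int_0^tA(z)\cdot(\dd z-b(z)\dd s)+\int_0^tV(z)\dd s\big)$ with respect to $Q^L_{t,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider paths that stay in a fixed ball. Then (a) is the Markov property. Part (b) holds because the Dirichlet heat kernels of $L$ and $L^*$ are transposes of each other. Part (d) is Girsanov's theorem, and (c) follows from (d) and It\^o's formula for $\log k$.
\end{proof}

When $a(x,y)=a(x)$ we use the following reference process. Let $\mu(x)=e^{-\phi(|x|^2)}$ be a smooth probability density and put $L^0=\frac1{2\mu}\nabla\cdot(\mu a\nabla)$. Choose $\phi'$ so large that $L^0|x|^2\le0$ for $|x|\ge1$. Then the $L^0$-diffusion does not explode, and its stationary law $R$ is reversible. Let $R_t$ be its law on an interval of length $t$ and $b^0$ its drift. For a path $v$ put $N^v(t)=v(t)-v(0)-\int_0^tb^0(v)\dd s$, and define
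\begin{equation}\label{gir}
\omega(x,y)=a(x)^{-1}\big(f(x,y)-b^0(x)\big),\qquad
\cE_t(v,u)=\exp\Big(\int_0^t\omega(v,u)\cdot\dd N^v-\frac12\int_0^t|\omega(v,u)|^2_{a(v)}\dd s\Big).
\end{equation}
The transition densities of $R$ are positive. Hence, under $R$, the joint law of the pieces of the path on finitely many disjoint compact intervals is equivalent to the product of their laws.

\begin{lemma}\label{erg}
Suppose that \textup{(H1)} and \textup{(H2)} hold and that $\pi$ is an invariant probability measure.
\begin{enumerate}
\item[(a)] The values of the stationary solution at finitely many distinct times have a joint law equivalent to Lebesgue measure.
\item[(b)] Let $a(x,y)=a(x)$. Then the law of the stationary solution on an interval of length $t$ is equivalent to $R_t$. Moreover $\|P_t(\xi,\cdot)-\pi\|_{TV}\to0$ for every $\xi\in C$, so $\pi$ is unique.
\end{enumerate}
\end{lemma}

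\begin{proof}
Given the past up to time $s$, the solution on $[s,s+\tau]$ is a non-explosive elliptic diffusion whose coefficients are continuous in time and smooth in space. Its law at each later time is equivalent to Lebesgue measure, by positivity of the Dirichlet heat kernels in balls \cite{Aro}. Successive conditioning gives (a).

In (b), Girsanov's theorem shows that the law of $x|_{[0,t]}$ given $x_0=\xi$ has the positive density $\cE_t(x,x(\cdot-\tau))$ with respect to $Q^{L^0}_{t,\xi(0)}$. So every $P_{2\tau}(\xi,\cdot)$, and hence $\pi$, is equivalent to $R_\tau$. This gives the first claim. Doob's theorem \cite{KS} states that a Markov chain on a Polish space with an invariant probability measure and mutually equivalent transition probabilities converges to that measure in total variation from every starting point. Apply it to $P_{2\tau}$, and note that the distance to $\pi$ is nonincreasing in $t$.
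\end{proof}

\section{Main results}\label{main}

The solvable equations are described by the following condition. A subscript shows the variable on which an operator acts.

\medskip
\noindent\textbf{(H3)} The matrix $a(x,y)=a(x)$ does not depend on $y$. There are an elliptic operator $L=\frac12\sum a_{ij}\partial_i\partial_j+b\cdot\nabla+c$ on $\RR^d$ and a smooth function $K(x,y)>0$ such that
\begin{equation}\label{H3}
f(x,y)=b(x)+a(x)\nabla_x\log K(x,y),\qquad L_xK=L_y^*K .
\end{equation}

The second equation says that $L$ formally commutes with the integral operator with kernel $K$. The condition does not involve $\tau$. Define a measure on $C$, and its mass, by
\begin{equation}\label{Pi}
\Pi(\dd\xi)=K(\xi(0),\xi(-\tau))\,Q^L_\tau(\dd\xi),\qquad
\cZ=\iint K(x,y)\,p^L_\tau(y,x)\,\dd x\,\dd y\in(0,\infty].
\end{equation}
Put $\hat K(x,y)=K(y,x)$. The pair $(L^*,\hat K)$ also satisfies the second equation in \eqref{H3}. The \emph{dual equation} is the SDDE with diffusion coefficient $a(x)^{1/2}$ and drift $\hat f=\dv a-b+a\nabla_x\log\hat K$.

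\begin{theorem}\label{T1}
Suppose that \textup{(H1)--(H3)} hold. Then \eqref{sdde} has an invariant probability measure if and only if $\cZ<\infty$. In that case this measure is unique and equals
\[
\pi=\cZ^{-1}\Pi,
\]
and $\|P_t(\xi,\cdot)-\pi\|_{TV}\to0$ for every $\xi\in C$. Moreover, the time reversal of the stationary solution is a weak solution of the dual equation.
\end{theorem}

Thus $\cZ<\infty$ is necessary and sufficient for asymptotic stability in distribution. For $-\tau=\theta_0<\dots<\theta_n=0$, the density of $(\xi(\theta_0),\dots,\xi(\theta_n))$ under $\pi$ is
\begin{equation}\label{fdd}
\cZ^{-1}K(x_n,x_0)\prod_{i=1}^np^L_{\theta_i-\theta_{i-1}}(x_{i-1},x_i).
\end{equation}
All these distributions are therefore obtained from one linear parabolic equation on $\RR^d$.

\begin{remark}
Solutions of $L_xK=L_y^*K$ are plentiful. For any $L$ with a finite heat kernel one may take $K=p^L_s$ with $s>0$, or any finite positive combination of such kernels. For $K=p^L_s$, the measure $\Pi$ describes an arc of length $\tau$ in an $L$-loop of length $\tau+s$. Quite different solutions appear in Section \ref{ex}.
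\end{remark}

The next theorem shows that (H3) is forced by either of two qualitative properties, in which no regularity is assumed.

\begin{theorem}\label{T2}
Suppose that \textup{(H1)} and \textup{(H2)} hold and that $\pi$ is an invariant probability measure. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \textup{(H3)} holds.
\item[(ii)] The measure $\pi$ is a Markov field.
\item[(iii)] The reversed stationary solution $X(t)=x(-t)$ is a weak solution of an equation of the form \eqref{sdde}, with the same delay and some Borel coefficients.
\end{enumerate}
\end{theorem}

The stationary solution is \emph{reversible} if $X$ has the same law as $x$. This can be tested directly on the coefficients.

\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, the stationary solution is reversible if and only if the following three conditions hold.
\begin{enumerate}
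\item[(a)] $a(x,y)=a(x)$.
\item[(b)] $f=\frac12\dv a+a\nabla_xS$ for a smooth function with $S(x,y)=S(y,x)$.
\item[(c)] The function $q=\frac12\nabla_x\cdot(a\nabla_xS)+\frac12|\nabla_xS|_a^2$ satisfies, for all $x,y,z$,
\[
q(x,y)+q(y,z)+q(z,x)=q(y,x)+q(z,y)+q(x,z).
\]
\end{enumerate}
Condition \textup{(c)} is equivalent to
\begin{equation}\label{U}
q(x,y)-q(y,x)=U(x)-U(y)\quad\text{for some smooth }U.
\end{equation}
Conditions \textup{(a)--(c)} by themselves imply \textup{(H3)} with $K=e^S$ and $L=\frac12\nabla\cdot(a\nabla)-U$.
\end{theorem}

If $f$ does not depend on $y$, then (c) is automatic and (b) is Kolmogorov's gradient condition. With delay, (c) is a real constraint. In particular it excludes the most studied nonlinear models.

\begin{corollary}\label{C4}
Let $d=1$, let $g$ be a nonzero constant, and let $f(x,y)=F(x)+G(y)$ with $F,G$ smooth and $G$ nonconstant. Suppose that \textup{(H2)} holds and that $\pi$ is an invariant probability measure. Unless both $F$ and $G$ are affine, $\pi$ is not a Markov field and the stationary solution is not reversible.
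\end{corollary}

This applies, for every delay and every noise level, to the double well with linear delayed feedback \cite{TP,LK}.

\section{Proofs of theorems}\label{proofs}

We begin with a formula for the evolution of any measure of the form \eqref{Pi}. Let $a(x,y)=a(x)$, let $L$ be any elliptic operator with matrix $a$, and let $K$ be any positive Borel function. On $\RR^{2d}$ define
\[
\cA=\tfrac12\sum_{i,j}a_{ij}(x)\partial_{x_i}\partial_{x_j}+f(x,y)\cdot\nabla_x,\qquad \cG=\cA+L_y .
\]
The operator $\cG$ is elliptic. Fix $0<h<\tau$. Let $\Pi_h$ be the measure on paths over $[-\tau,h]$ obtained by drawing the initial segment from $\Pi$ and running \eqref{sdde} for time $h$. Exploding paths are discarded, so (H2) is not needed in the next lemma. Cut a path into the three pieces
\[
u=x|_{[-\tau,h-\tau]},\qquad \zeta=x|_{[h-\tau,0]},\qquad v=x|_{[0,h]},
\]
and regard $u$ and $v$ as paths on $[0,h]$.

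\begin{lemma}\label{split}
Under \textup{(H1)},
\begin{equation}\label{sp}
\Pi_h(\dd u,\dd\zeta,\dd v)=K(v(0),u(0))\,Q^{\cG}_h(\dd v,\dd u)\,Q^L_{\tau-h,u(h),v(0)}(\dd\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Let $P^u_x$ be the law on $[0,h]$ of the diffusion started at $x$ with matrix $a$ and drift $f(\cdot,u(s))$, restricted to non-exploding paths. By Lemma \ref{FK}(a),
\[
\Pi_h=\iint \dd x\,\dd y\,K(x,y)\,Q^L_{h,y}(\dd u)\,Q^L_{\tau-h,u(h),x}(\dd\zeta)\,P^u_x(\dd v).
\]
The diffusion associated with $\cG$ is triangular, with independent noises in its two components. Hence $Q^L_{h,y}(\dd u)P^u_x(\dd v)=Q^{\cG}_{h,(x,y)}(\dd v,\dd u)$.
\end{proof}

For smooth $K>0$ put $\varrho=(L_y^*K)/K$. Comparing the terms of order one and zero shows that \eqref{H3} is equivalent to the operator identity
\begin{equation}\label{op}
\cA=K^{-1}\circ L_x\circ K-\varrho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
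\textbf{Step 1: time reversal.} Let $\hat\Pi$ and $\hat\Pi_h$ be the measures built from the dual equation and the pair $(L^*,\hat K)$. By Lemma \ref{FK}(b), $\hat\Pi$ is the reversal of $\Pi$. We show that $\hat\Pi_h$ is the reversal of $\Pi_h$.

In the reversed path the two ends exchange roles, so $y$ is the present variable and $x$ the delayed one. By \eqref{op} for the dual pair, and because $L_xK=L_y^*K$, the operator that replaces $\cG$ is
\[
\hat\cG=K^{-1}\circ L_y^*\circ K-\varrho+L_x^* .
\]
By Lemmas \ref{split} and \ref{FK}(b), the reversal of $\hat\Pi_h$ is
\begin{equation}\label{sp2}
K(v(h),u(h))\,Q^{\hat\cG^*}_h(\dd v,\dd u)\,Q^L_{\tau-h,u(h),v(0)}(\dd\zeta).
\end{equation}
Now $\hat\cG^*=K\circ L_y\circ K^{-1}-\varrho+L_x$, so \eqref{op} gives
\[
K^{-1}\circ\hat\cG^*\circ K=L_y-\varrho+K^{-1}\circ L_x\circ K=\cG .
\]
By Lemma \ref{FK}(c), the measures \eqref{sp} and \eqref{sp2} are equal.

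\textbf{Step 2: invariance.} The last segment has law $\Pi P_h$ under $\Pi_h$. The law of the first segment under $\hat\Pi_h$ is at most $\hat\Pi$, any loss being due to explosion of the dual equation. Step 1 therefore gives
\begin{equation}\label{sub}
\Pi P_h\le\Pi,\qquad 0<h<\tau .
\end{equation}
Let $\cZ<\infty$. By (H2) both sides of \eqref{sub} have mass $\cZ$, so they are equal. Thus $\pi=\Pi/\cZ$ is invariant, and Lemma \ref{erg}(b) gives uniqueness and convergence. Moreover $\hat\Pi_h$ has mass $\cZ$, and both its first and its last segment have law $\hat\Pi$. So the dual equation started from $\hat\Pi/\cZ$ is non-explosive and stationary. Its segments at multiples of $h$ form a stationary Markov chain, and so do the segments of the reversed stationary solution. By Step 1, two consecutive states have the same joint law in both chains. The chains, and hence the processes, have the same law.

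\textbf{Step 3: necessity of $\cZ<\infty$.} Let $\pi$ be an invariant probability measure, and choose a ball $B\subset C$ with $\pi(B)>0$. By \eqref{sub}, Fatou's lemma and Lemma \ref{erg}(b),
\[
\infty>\Pi(B)\ge\liminf_{n\to\infty}\int P_{nh}(\xi,B)\,\Pi(\dd\xi)\ge\cZ\,\pi(B).\qedhere
\]
\end{proof}

We turn to the converse. First we show that an invariant measure of the form \eqref{Pi} forces \eqref{H3}.

\begin{proposition}\label{P5}
Suppose that \textup{(H1)} and \textup{(H2)} hold and $a(x,y)=a(x)$. Let $L$ be an elliptic operator with matrix $a$, and let $K:\RR^{2d}\to(0,\infty)$ be Borel. If the measure $\Pi$ in \eqref{Pi} is finite and invariant, then $K$ has a smooth positive version, and $(L,K)$ satisfies \eqref{H3}.
\end{proposition}

\begin{proof}
Let $0<h<\tau$. By invariance, the law of $(\zeta,v)$ under \eqref{sp} is $\Pi$, which equals
\[
\int\dd y\,K(v(h),y)\,Q^L_h(\dd v)\,Q^L_{\tau-h,y,v(0)}(\dd\zeta).
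\]
Keep $v$ and the starting point $y=u(h)$ of $\zeta$, and integrate out the rest of $\zeta$ in both expressions. The common factor $p^L_{\tau-h}(y,v(0))$ is positive, and it is finite almost everywhere because $\Pi$ is finite. So it can be cancelled. Thus the image of $K(v(0),u(0))Q^{\cG}_h$ under $(v,u)\mapsto(v,u(h))$ is $K(v(h),y)\,Q^L_h(\dd v)\,\dd y$.

Reverse time using Lemma \ref{FK}(b). Let $D\subset\RR^d$ be an open ball and $0\le\varphi\in C_c^\infty(D)$, $\varphi\not\equiv0$. For almost every $(x,y)\in D\times\RR^d$ we obtain
\begin{equation}\label{cal}
F(h,x,y):=Q^{\cG^*}_{h,(x,y)}\big[K(v(h),u(h))\varphi(v(h));\ v\text{ stays in }D\big]=K(x,y)\varphi_h(x),
\end{equation}
where $\varphi_h(x)=Q^{L^*}_{h,x}[\varphi(v(h));\ v\text{ stays in }D]$. The function $\varphi_h(x)$ is smooth and positive on $(0,\infty)\times D$, and $\partial_h\varphi_h=L^*\varphi_h$.

In the definition of $F$, replace $K$ by $K\wedge n$ and confine $u$ to the ball of radius $n$. This gives nonnegative solutions of $\partial_hF_n=\cG^*F_n$ on increasing domains, with $F_n\uparrow F$. By \eqref{cal}, $F$ is finite almost everywhere on $(0,\tau)\times D\times\RR^d$. The parabolic Harnack inequality and interior regularity show that $F$ is a smooth positive solution there.

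Fixing a typical $h$ in \eqref{cal}, and letting $D$ grow, we see that $K$ has a smooth positive version. For this version, \eqref{cal} gives $\cG^*(K\varphi_h)=KL^*\varphi_h$. Letting $h\downarrow0$ in the sense of distributions yields $\cG^*(K\varphi)=KL^*\varphi$. Since $\varphi$ depends on $x$ only, this reads $K^{-1}\cA^*(K\varphi)+\varrho\varphi=L^*\varphi$. It holds for all nonnegative test functions, so for each $y$ it is an identity between operators in $x$. Its adjoint is \eqref{op}.
\end{proof}

The next two lemmas concern a process $Z$ with law $R^{\otimes n}$, that is, $n$ independent stationary reference diffusions. We keep the symbols $\mu$, $a$, $L^0$ and $N$ for its invariant measure, diffusion matrix, generator and martingale part. An \emph{It\^o functional} of $Z$ is a process
\[
\Theta_t=\int_0^t\vartheta(Z)\cdot\dd N+\int_0^tr(Z)\,\dd s,
\]
where $\vartheta,r$ are Borel and $\int_0^t(|\vartheta|^2+|r|)(Z)\,\dd s<\infty$ almost surely for all $t$. The process determines $\vartheta$ and $r$ up to Lebesgue null sets. Let $\mathcal D$ be the set of bounded functions in the domain of the generator of $Z$ on $L^1(\mu)$. The first lemma is standard in the theory of Dirichlet forms \cite{FOT}.

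\begin{lemma}\label{energy}
If $F\in\mathcal D$, then $F\in H^1_{\rm loc}$ and $\int|\nabla F|_a^2\,\dd\mu=-2\int FL^0F\,\dd\mu$. For each $t$, almost surely,
\[
F(Z(t))-F(Z(0))=\int_0^t\nabla F(Z)\cdot\dd N+\int_0^tL^0F(Z)\,\dd s .
\]
\end{lemma}

\begin{proof}
For smooth $F\in\mathcal D$, use It\^o's formula for $F$ and $F^2$, localization and stationarity. In general let $F_\varepsilon=e^{\varepsilon L^0}F$. These functions are smooth and uniformly bounded, and $F_\varepsilon\to F$, $L^0F_\varepsilon\to L^0F$ in $L^1(\mu)$. The energy identity for $F_\varepsilon-F_{\varepsilon'}$ shows that $a^{1/2}\nabla F_\varepsilon$ is Cauchy in $L^2(\mu)$. So we may pass to the limit.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Theta$ be an It\^o functional such that, for some $h>0$, $\Theta_h$ is almost surely a function of $(Z(0),Z(h))$.
\begin{enumerate}
\item[(a)] There are a Borel function $\Phi$ and a constant $c_0$ such that, for each $t$, almost surely $\Theta_t=\Phi(Z(t))-\Phi(Z(0))+c_0t$.
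\item[(b)] Write points as $(w,z)\in\RR^d\times\RR^{(n-1)d}$, and suppose that the $w$-component $\vartheta^w$ of $\vartheta$ is smooth. Then, for almost every $z$, $\Phi(\cdot,z)$ agrees almost everywhere with a smooth function whose gradient is $\vartheta^w(\cdot,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\le h$, the variable $\Theta_t$ is a function of $Z|_{[0,t]}$. Being equal to $\Theta_h-(\Theta_h-\Theta_t)$, it is also a function of $(Z(0),Z|_{[t,h]})$. These two are conditionally independent given $(Z(0),Z(t))$, so $\Theta_t=\phi_t(Z(0),Z(t))$ for a Borel function $\phi_t$. By additivity, for $0<s,t\le h/2$,
\[
\phi_{s+t}(z_0,z_2)=\phi_s(z_0,z_1)+\phi_t(z_1,z_2)\quad\text{almost everywhere}.
\]
Fixing a typical $z_2$ shows that $\phi_s(z_0,z_1)=F_s(z_0)+G_s(z_1)$. The same identity then shows that $G_s+F_t$ is almost everywhere constant. With $\Phi=G_{h/2}$ we get $\phi_s(z_0,z_1)=\Phi(z_1)-\Phi(z_0)+c(s)$. The function $c(s)$ is additive. It is continuous, because $\Theta$ is continuous and $\Phi(Z(s))$ is continuous in probability, by stationarity and Lusin's theorem. So $c(s)=c_0s$, and additivity extends the formula to all $t$.

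(b) Let $\psi=\arctan\Phi$. By (a) and It\^o's formula, $\psi(Z(t))-\psi(Z(0))$ is a modification of an It\^o functional with coefficients $\vartheta_1=\vartheta\cos^2\psi$ and some $r_1$. These need not be locally integrable, so we use cut-off functions. Put $\Gamma=|\vartheta_1|_a^2+|r_1|$ and
\[
e_k=\E_{\,\cdot}\int_0^\infty\exp\Big(-t-\frac1k\int_0^t\Gamma(Z)\,\dd s\Big)\dd t .
\]
The inner integral is almost surely finite for almost every starting point. Hence $0\le e_k\uparrow1$ almost everywhere, and the Markov property gives
\[
1-e_k=\frac1k\,\E_{\,\cdot}\int_0^\infty e^{-s}(\Gamma e_k)(Z(s))\,\dd s\quad\text{almost everywhere}.
\]
Integrating against $\mu$ shows that $\Gamma e_k\in L^1(\mu)$. Therefore $e_k\in\mathcal D$ and $L^0e_k=e_k-1+\Gamma e_k/k$. By Lemma \ref{energy},
\begin{equation}\label{ek}
\int|\nabla e_k|_a^2\,\dd\mu\le2\int(1-e_k)\,\dd\mu\longrightarrow0 .
\end{equation}
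By Lemma \ref{energy} and the product rule, the drift coefficient of $(e_k^2\psi)(Z)$ is
\[
e_k^2r_1+\psi\big(2e_kL^0e_k+|\nabla e_k|_a^2\big)+2e_k\vartheta_1\cdot a\nabla e_k .
\]
This lies in $L^1(\mu)$, since $\Gamma e_k$ and $|\nabla e_k|_a^2$ do. As $e_k^2\psi$ is bounded, the local martingale part is a martingale, and so $e_k^2\psi\in\mathcal D$. Comparing its martingale part with Lemma \ref{energy} gives
\[
\nabla(e_k^2\psi)=e_k^2\vartheta_1+2\psi e_k\nabla e_k .
\]
Take $w$-components and let $k\to\infty$. By \eqref{ek} and the local boundedness of $\vartheta^w$, we obtain $\nabla_w\psi=\vartheta^w\cos^2\psi$ in the sense of distributions.

So, for almost every $z$, the function $\psi(\cdot,z)$ has a locally Lipschitz version satisfying this equation. Locally $|\nabla_w\cos\psi|\le \mathrm{const}\cdot\cos\psi$, and $\cos\psi>0$ almost everywhere. By Gronwall's inequality this version of $\cos\psi$ never vanishes. Thus $\Phi=\tan\psi$ is locally Lipschitz in $w$ with gradient $\vartheta^w$, and hence smooth in $w$.
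\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (i). Theorem \ref{T1} gives (iii) and $\pi=\Pi/\cZ$. By Lemma \ref{FK}(a), the conditional law of $\xi|_{[s,t]}$ given the rest of the segment is the normalization of $Q^L_{t-s,\xi(s),\xi(t)}$. This gives (ii).

From now on assume (ii) or (iii). We show in five steps that (ii) implies (iii) and that (iii) implies (i).

\textbf{Step 1: the matrix $a$ does not depend on $y$.} As in the reconstruction argument of Scheutzow \cite{Sch}, we use that $a(x(t),x(t-\tau))$ is the derivative of the quadratic variation of $x$.

Under (ii), take $t=-\tau/2$. This derivative can be read both from $x|_{[-\tau,t]}$ and from $x|_{[t,0]}$, so it is a function of $(x(t),x(0))$. Under (iii), the quadratic variation can also be computed from the reversed equation. So for almost every $t$ the derivative is almost surely a function of $(x(t),x(t+\tau))$.

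In both cases Lemma \ref{erg}(a) shows that $a(x,y)$ equals a function of $(x,z)$ for almost every $(x,y,z)$. By continuity, $a(x,y)=a(x)$.

\textbf{Step 2: the drift of the reversed process.} By Lemma \ref{erg}(b), the law of $X$ is equivalent to $R$ on bounded intervals. We now let $X$ denote the coordinate process and work under $R$. Let $e^\lambda$ be the density of the law of the reversed segment with respect to $R_\tau$. For $0\le s<\tau$ put
\[
v(s)=X(s-\tau),\qquad u(s)=X(s).
\]
For $t<\tau$, the law of $(v,u)|_{[0,t]}$ is equivalent to $R_t\otimes R_t$.

Write the density of the reversed solution on $[-\tau,t]$ as $e^{\lambda(X_0)}M_t$. Then $M$ is a strictly positive martingale with $M_0=1$. By martingale representation,
\[
\log M_t=\int_0^tH\cdot\dd N^u-\frac12\int_0^t|H|^2_{a(u)}\dd s
\]
with $H$ predictable and $\int_0^t|H|^2\dd s<\infty$. By Girsanov's theorem, the reversed solution has drift $b^0(u)+a(u)H$ in its own filtration.

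In the original direction of time, the same density equals $e^{\lambda(X_t)}\cE_t(\check v,\check u)$. The integral in \eqref{gir} differs from the corresponding Stratonovich integral by the time integral of a smooth function of $(v,u)$, and a Stratonovich integral changes sign under reversal. So there is a smooth function $q_1$ with
\begin{equation}\label{inc}
\lambda(X_t)-\lambda(X_0)=\log M_t+\int_0^t\omega(v,u)\cdot\dd N^v+\int_0^tq_1(v,u)\,\dd s,\qquad t<\tau .
\end{equation}
Here the integral against $N^v$ is taken under $R\otimes R$. We claim that, for a Borel function $\eta$,
\begin{equation}\label{eta}
H_s=\eta(v(s),u(s))\quad\text{for almost every $s$, almost surely}.
\end{equation}
Under (iii) this follows from the uniqueness of the semimartingale decomposition.

Assume (ii). The segments $X_0$ and $X_t$ share the piece $\zeta=X|_{[t-\tau,0]}$. For the reversed solution, the conditional law of $\zeta$ given the rest of either segment is its conditional law given its end points. The density of this law with respect to the $R$-bridge is thus a common factor of $e^{\lambda(X_0)}$ and $e^{\lambda(X_t)}$, and the remaining factors do not involve the interior of $\zeta$. Hence $\lambda(X_t)-\lambda(X_0)$ is a function of $(v,u)|_{[0,t]}$.

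By \eqref{inc} and stationarity, $\log M_t-\log M_s$ is then a functional of $(v,u)|_{[s,t]}$, and the functional depends only on $t-s$. Taking the covariation with $u$, we see that the same is true of $\int_s^ta(u)H\,\dd s'$; call this functional $G_{t-s}$. By Blumenthal's zero--one law under $R\otimes R$, the componentwise $\limsup_nnG_{1/n}$ is almost surely a Borel function of the starting point. Lebesgue's differentiation theorem and Fubini's theorem now give \eqref{eta}.

Thus the reversed solution solves an SDDE with Borel coefficients on $[0,\tau)$. Its segment process is stationary and Markov, so it does so for all times. This proves that (ii) implies (iii).

By \eqref{inc} and \eqref{eta}, in either case
\begin{equation}\label{Lam}
\lambda(X_t)-\lambda(X_0)=\Lambda_t(v,u),\qquad t<\tau,
\end{equation}
where $\Lambda$ is the following It\^o functional of two independent reference diffusions:
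\[
\Lambda_t(v,u)=\int_0^t\omega(v,u)\cdot\dd N^v+\int_0^t\eta(v,u)\cdot\dd N^u+\int_0^t\Big(q_1(v,u)-\frac12|\eta(v,u)|^2_{a(u)}\Big)\dd s .
\]
We used that the integral against $N^u$ is unchanged on passing to the equivalent measure $R_t\otimes R_t$. Note that $\omega$ is smooth, while $\eta$ is only known to be Borel.

\textbf{Step 3: resampling the middle segment.} Now let $w=X_0$, $v=X_\tau$ and $u=X_{2\tau}$ be three consecutive segments, regarded as paths on $[0,\tau]$. Put $h=\tau/3$ and $J_i=[ih,(i+1)h]$, and write $\Lambda_J$ for the increment of $\Lambda$ over $J$. Six applications of \eqref{Lam} give
\begin{equation}\label{three}
\lambda(u)-\lambda(w)=\sum_{i=0}^2\big(\Lambda_{J_i}(w,v)+\Lambda_{J_i}(v,u)\big).
\end{equation}
Let $v'$ be a conditionally independent copy of $v$ given $(w,u)$, that is, a second $R$-bridge with the same end points. Put $Z=(w,v,v',u)$ and
\[
\Theta=\Lambda(w,v)+\Lambda(v,u)-\Lambda(w,v')-\Lambda(v',u).
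\]
Since \eqref{three} also holds for $v'$, we have $\Theta_{J_1}=-\Theta_{J_0}-\Theta_{J_2}$. Given $Z$ on $J_0\cup J_2$, its four components on $J_1$ are independent $R$-bridges. Also, the law of $(Z(h),Z(2h))$ is equivalent to Lebesgue measure. So $\Theta_{J_1}$ is almost surely constant under almost every such product of bridges. In other words, under $R^{\otimes4}$ the variable $\Theta_h$ is a function of $(Z(0),Z(h))$.

\textbf{Step 4: separation of variables.} We work under $R^{\otimes4}$ and write $[F]_t=F(Z(t))-F(Z(0))$. Lemma \ref{rigid} gives $\Theta_t=[\Phi]_t+c_0t$. The coefficient of $\dd N^w$ in $\Theta$ is the smooth function $\omega(w,v)-\omega(w,v')$. By Lemma \ref{rigid}(b), $\omega(\cdot,y)-\omega(\cdot,y')$ is a gradient for almost all $(y,y')$. By continuity it is curl-free, and so a gradient, for all $(y,y')$. Put $A=\omega(\cdot,0)$ and choose a smooth $S_0$ with
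\[
\nabla_xS_0(x,y)=\omega(x,y)-A(x).
\]
By Lemma \ref{rigid}(b) again, $\Phi-S_0(w,v)+S_0(w,v')$ is almost everywhere independent of $w$.

By It\^o's formula,
\[
\Lambda'_t(w,v):=\Lambda_t(w,v)-[S_0(w,v)]_t=\int_0^tA(w)\cdot\dd N^w+\int_0^t\gamma(w,v)\cdot\dd N^v+\int_0^tr(w,v)\,\dd s,
\]
where, for a smooth function $q_2$,
\begin{equation}\label{r}
\gamma=\eta-\nabla_yS_0,\qquad r(x,y)=q_2(x,y)-\tfrac12|\gamma(x,y)+\nabla_yS_0(x,y)|^2_{a(y)} .
\end{equation}
Moreover,
\[
\Lambda'_t(w,v)-\Lambda'_t(w,v')=[\Phi-S_0(w,v)+S_0(w,v')]_t+c_0t-\Lambda_t(v,u)+\Lambda_t(v',u).
\]
The right side does not involve $w$. So the left side is unchanged when $w$ is replaced by an independent copy. An It\^o functional determines its coefficients, and hence, almost everywhere,
\[
\gamma(x,y)=\gamma(x',y),\qquad r(x,y)-r(x,y')=r(x',y)-r(x',y').
\]
Thus $\gamma(x,y)=\gamma(y)$ and $r(x,y)=V(x)+r_2(y)$ almost everywhere. Fixing a typical $y$ in \eqref{r} shows that $V$ can be taken smooth. We have proved that $\Lambda'(w,v)=I(w)+I'(v)$, where
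\[
I_t(w)=\int_0^tA(w)\cdot\dd N^w+\int_0^tV(w)\,\dd s
\]
has smooth coefficients and $I'$ is an It\^o functional of one path.

Up to end-point terms, $\Theta_h$ now equals $(I+I')_h(v)-(I+I')_h(v')$. Fixing typical paths $w,v',u$, we see that $(I+I')_h(v)$ is a function of $(v(0),v(h))$. By Lemma \ref{rigid}(a), $(I+I')_t(v)=[S_1(v)]_t+c_1t$ for a Borel function $S_1$ and a constant $c_1$. Therefore
\begin{equation}\label{sep}
\Lambda_t(v,u)=[S_0(v,u)+S_1(u)]_t+I_t(v)-I_t(u)+c_1t .
\end{equation}

\textbf{Step 5: identification of $\pi$.} For $R_\tau$-almost every $\xi\in C$ define
\[
\lambda_0(\xi)=S_0(\xi(-\tau),\xi(0))+S_1(\xi(0))-I_\tau(\xi).
\]
By \eqref{Lam} and \eqref{sep}, $(\lambda-\lambda_0)(X_t)=(\lambda-\lambda_0)(X_0)+c_1t$ almost surely. This holds for $t<\tau$, and then for all $t$ by iteration. The law of $(X_0,X_{2\tau})$ is equivalent to $R_\tau\otimes R_\tau$, so $\lambda-\lambda_0$ is almost surely constant.

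Recall that $R_\tau=\mu(\xi(-\tau))Q^{L^0}_\tau$. By Lemma \ref{FK}(d), $e^{-I_\tau}Q^{L^0}_\tau=Q^{L^*}_\tau$ for an elliptic operator $L$ with matrix $a$. Reversing time once more, we find that $\pi$ is a constant multiple of the measure \eqref{Pi} with
\[
K(x,y)=\mu(x)\,e^{S_0(x,y)+S_1(y)} .
\]
Proposition \ref{P5} gives (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Clearly \eqref{U} implies (c). Conversely, (c) with $z=0$ gives \eqref{U} with $U(x)=q(x,0)-q(0,x)$.

The elliptic operators with matrix $a$ and $L=L^*$ are those of the form $\frac12\nabla\cdot(a\nabla)-U$. For such an $L$ and a symmetric $K=e^S$,
\[
(L_xK)/K=q(x,y)-U(x),\qquad (L_y^*K)/K=q(y,x)-U(y).
\]
So (a)--(c) say exactly that (H3) holds with $L=L^*$ and $K=\hat K$. In that case $\hat f=f$ and $\hat\Pi=\Pi$, and Theorem \ref{T1} gives reversibility.

Conversely, let the stationary solution be reversible. By Theorem \ref{T2}, (H3) holds for some $(L,K)$. Since $\pi$ is invariant under reversal, $\cZ\pi=\Pi=\hat\Pi$. By Lemma \ref{FK}(d), the geometric mean of the equivalent measures $Q^L_\tau$ and $Q^{L^*}_\tau$ is $Q^{L'}_\tau$ for an elliptic operator $L'$ with matrix $a$. This measure is invariant under reversal, so $L'=L'^*$ by Lemma \ref{FK}(b) and (d). Taking the geometric mean of $\Pi$ and $\hat\Pi$, we see that $\cZ\pi$ has the form \eqref{Pi} with $L'$ and the symmetric kernel $(K\hat K)^{1/2}$. By Proposition \ref{P5} this pair satisfies \eqref{H3}.
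\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
If $\pi$ is a Markov field or the solution is reversible, then (H3) holds by Theorem \ref{T2}. After rescaling $x$ we may assume $a=1$. Condition \eqref{H3} is preserved when $(L,K)$ is replaced by $(k^{-1}\circ L\circ k,\ K(x,y)k(y)/k(x))$. Since $d=1$, we can choose $k$ so that $b=0$.

Then $S=\log K$ satisfies $S_x=F(x)+G(y)$, so $S_y=xG'(y)+\Psi(y)$ for some $\Psi$. Also
\[
S_{xx}+S_x^2-S_{yy}-S_y^2=2c(y)-2c(x).
\]
Applying $\partial_x^2\partial_y$ gives $F''(x)G'(y)=2G'(y)G''(y)$. As $G'\not\equiv0$, the function $F''$ is constant. If it were nonzero, $F$ would be quadratic, and the solution with a constant initial segment would explode before time $\tau$ with positive probability. This contradicts (H2). Hence $F''=0$ and $(G'^2)'=0$, so $F$ and $G$ are affine.
\end{proof}

\section{Examples}\label{ex}

\begin{example}[A check against the linear theory]
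Let $\dd x=-k\,x(t-\tau)\dd t+\dd W$ with $k>0$. Then \eqref{U} holds with $S=-kxy$ and $U=-k^2x^2/2$. For $k\tau\ge\pi$ the heat kernel $p^L_\tau$ is infinite. For $k\tau<\pi$, Mehler's formula gives
\[
K(x,y)p^L_\tau(y,x)\propto\exp\Big(-\frac k4\Big(1-\tan\frac{k\tau}2\Big)(x+y)^2-\frac k4\Big(\cot\frac{k\tau}2-1\Big)(x-y)^2\Big).
\]
So $\cZ<\infty$ exactly when $k\tau<\pi/2$, and the stationary variance is then $(1+\sin k\tau)/(2k\cos k\tau)$. These are the threshold and the variance found in \cite{KM}.
\end{example}

\begin{example}[An arbitrary potential]
Let $V$ be smooth with Hessian bounded below, let $\sigma>0$, and consider
\[
\dd x(t)=-\nabla V\big(x(t)+x(t-\tau)\big)\dd t+\sigma\,\dd W(t)
\]
in $\RR^d$. The method of steps gives (H2). Condition (H3) holds with $L=\frac{\sigma^2}2\Delta$ and $K=e^{-V(x+y)/\sigma^2}$, and $\cZ=2^{-d}\int e^{-V/\sigma^2}$. When this is finite, $\pi$ is the law of
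\[
\xi(\theta)=\tfrac12Y+\sigma B(\theta+\tau)-\tfrac\sigma2B(\tau),\qquad\theta\in[-\tau,0],
\]
where $B$ is a Brownian motion and $Y$ is independent of $B$, with density proportional to $e^{-V/\sigma^2}$. For $d=1$, with $\mathcal N$ the standard normal distribution function, the stationary cumulative distribution is
\[
\pi\{\xi(0)\le r\}=\frac1{2\cZ}\int_{\RR}\mathcal N\Big(\frac{2r-z}{\sigma\sqrt\tau}\Big)e^{-V(z)/\sigma^2}\dd z .
\]
\end{example}

\begin{example}[A cubic equation with delay-induced instability]
For $r,\sigma>0$ consider
\[
\dd x(t)=\big(r-|x(t)|^2-2|x(t-\tau)|^2\big)x(t)\,\dd t+\sigma\,\dd W(t)
\]
in $\RR^d$. Condition (H2) holds because $x\cdot f\le r|x|^2$. We have $f=\sigma^2\nabla_xS$ with
\[
\sigma^2S=\tfrac r2(|x|^2+|y|^2)-\tfrac14(|x|^4+|y|^4)-|x|^2|y|^2 .
\]
Here $q=\frac12\nabla_x\cdot f+|f|^2/(2\sigma^2)$, and
\[
|f|^2=|x|^2(r-|x|^2)^2+4|x|^2|y|^2(|x|^2+|y|^2-r).
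\]
The last term is symmetric, so \eqref{U} holds with
\[
U(x)=\frac{|x|^2(r-|x|^2)^2}{2\sigma^2}+\frac{d-2}2|x|^2 .
\]
Since $U$ is bounded below, $p^L_\tau$ is bounded, and $K=e^S$ is integrable. Hence $\cZ<\infty$ for every $\tau$, and $\pi$ is given by \eqref{fdd} with $L=\frac{\sigma^2}2\Delta-U$.

The origin is unstable, so the monotonicity condition of \cite{LMS} fails. Without noise, the equilibria $|x|^2=r/3$ lose stability through a pair of imaginary characteristic roots at $r\tau=\pi/\sqrt3$. The stationary solution is nevertheless reversible for every delay.
\end{example}

\begin{example}[Superlinear diffusion]
For $\kappa>1/2$ and $|\varepsilon|<1$ consider the scalar equation \eqref{sdde} with
\[
f(x,y)=-\kappa x(1+x^2)+\frac{\varepsilon(1+x^2)y}{\sqrt{(1+x^2)(1+y^2)}+\varepsilon xy},\qquad g(x,y)=1+x^2 .
\]
The delayed term grows at most linearly in $x$, uniformly in $y$. So $2xf+g^2$ is bounded above and (H2) holds.

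Let $L=\frac12(1+x^2)^2\partial^2-\kappa x(1+x^2)\partial$. It generates a non-explosive diffusion which is symmetric with respect to $\rho(x)=(1+x^2)^{-\kappa-2}$. The bounded function $\psi(x)=x/\sqrt{1+x^2}$ satisfies $L\psi=-(\kappa+\frac32)\psi$. Hence (H3) holds with $K(x,y)=\rho(y)(1+\varepsilon\psi(x)\psi(y))$. By \eqref{fdd}, the stationary density of $x(t)$ is proportional to
\[
(1+x^2)^{-\kappa-2}\Big(1+\varepsilon e^{-(\kappa+3/2)\tau}\frac{x^2}{1+x^2}\Big).
\]
The drift is cubic and the diffusion quadratic, as in the numerical example of \cite{LMS}. So this equation is an exact benchmark for schemes designed for superlinear coefficients.
\end{example}

\begin{example}[Population models]
Our results hold on any open interval in place of $\RR$. Indeed, \eqref{H3} and \eqref{Pi} are preserved by a smooth change of variable if $K$ is transformed as a function of $x$ and as a density in $y$. Let $a(x)=a_0+a_1x+a_2x^2$ be positive on the interval, and let
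\[
f(x,y)=F(x)+\kappa\,a(x)y,\qquad F(x)=\alpha+\beta x+\tfrac12\kappa a_1x^2 .
\]
Take $S=\kappa xy+\Phi(x)+\Phi(y)$ with $a\Phi'=F-a'/2$. Then
\[
q(x,y)=q(x,0)+\kappa yF(x)+\tfrac12\kappa^2a(x)y^2 .
\]
The terms containing both variables form a symmetric polynomial. So \eqref{U} holds with $U(x)=q(x,0)-\kappa\alpha x-\frac12\kappa^2a_0x^2$. Theorem \ref{T1} therefore applies to
\begin{align*}
\dd x&=\big[\alpha+x\big(\beta-kx-2kx(t-\tau)\big)\big]\dd t+\sigma\sqrt x\,\dd W&&\text{on }(0,\infty),\quad k>0,\ 2\alpha\ge\sigma^2,\\
\dd x&=\big[\alpha+\beta x+k(1-x^2)x(t-\tau)\big]\dd t+\sigma\sqrt{1-x^2}\,\dd W&&\text{on }(-1,1),\quad -\beta-|\alpha|\ge\sigma^2 .
\end{align*}
The inequalities make the boundaries inaccessible, which is (H2). The first equation is a delayed logistic model with immigration and demographic noise. The second is the Wright--Fisher diffusion with mutation and delayed frequency-dependent selection.
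\end{example}

\section{Summary}\label{sum}

We have computed the invariant measure of every smooth, elliptic, non-explosive SDDE whose drift comes from a positive kernel commuting with an elliptic operator. For these equations, stability in distribution is equivalent to the finiteness of one integral. Among equations with an invariant probability measure, they are exactly those for which that measure is a Markov field, and exactly those whose time reversal is again an SDDE. The reversible ones are recognized by a gradient condition and a cycle identity.

The results concern one delay and nondegenerate noise. Like Kolmogorov's condition, (H3) is a structural constraint, and it fails whenever the diffusion matrix depends on the delayed state. In that case, and in the cases of Corollary \ref{C4}, Theorem \ref{T2} rules out every formula of Markov field type. It does not rule out exact formulas of other kinds.

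\end{document}
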